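\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}

\begin{center}
{\Large\bf Quantum Defects of Schwarzschild Instantons}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Jante and Schroers found numerically that some bound state energies of the gauged Laplace operator on the Euclidean Schwarzschild space lie very close to those of the exactly solvable Taub-NUT problem. We prove a quantitative version of this observation for every bound state. By continuing the radial equation behind the bolt we derive an exact quantisation condition. It shows that each eigenvalue is given by the Taub-NUT formula, with the principal quantum number increased by an explicit integer and by a positive defect. We prove that the defect decreases strictly with the radial quantum number, and determine it up to an absolute constant factor for all fluxes and quantum numbers. For large flux we obtain its complete asymptotic expansion, uniformly from the ground state to the continuum threshold.
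\end{abstract}

\section{Introduction}

The Euclidean Schwarzschild (ES) space carries a family of abelian instantons, labelled by an integer flux $p$ \cite{Pope,EH}. A scalar particle coupled to one of them can be trapped near the bolt. The same happens on the Taub-NUT (TN) space, where a dynamical symmetry gives the energies in closed form \cite{JS2}. In this paper we determine how far the ES energies are from the TN energies, and why the distance is small.

The question comes from the work of Jante and Schroers \cite{JS}. They matched the two radial equations at large distance, and tested the resulting formula on eleven eigenvalues in each of five angular sectors. For the lowest angular momentum, $j=|p|/2$, the discrepancy fell to about $0.01\%$. For larger $j$ it was much greater, and in every case the TN value was too small. Boulton, Schroers and Smedley-Williams \cite{BSS2}, extending their analysis of the Atiyah-Hitchin manifold \cite{BSS1}, later treated a family of spaces containing ES and TN. They located the essential spectrum of the radial operators and proved that there are infinitely many bound states, but their comparison with the TN approximation is again numerical. As far as we know, no error estimate for this approximation on the ES space has been proved.

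The radial equation is of confluent Heun type. Connection coefficients for such equations have series representations in terms of conformal blocks \cite{BIPT}, but we need inequalities which hold for all parameters, and take a different route. We continue the equation from the physical region $r>1$ to $r<1$, where it becomes the equation for monopole harmonics plus a perturbation of fixed sign. Continuation behind the horizon is familiar from the study of quasinormal modes \cite{MN}, and radial and angular equations of the same form occur in the two-centre Coulomb problem \cite{SL}. We also borrow comparison with a tangent potential from Hall \cite{Hall}, and contour integrals of the WKB series from Dunham \cite{Dunham}.

We now describe the contents and the main results. In Sect.~2 we separate variables, in units where the bolt has radius one. A sector is labelled by the charge $n\in\mathbb Z$ along the Euclidean time circle and by the angular momentum $j$. We write
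\begin{equation}
P=\frac{|p|}{2},\qquad s=\frac{|n|}{2},\qquad Z=P^2-s^2,\qquad j=P+l,\quad l=0,1,2,\ldots .
\end{equation}
A sector contains eigenvalues $\lambda_0<\lambda_1<\ldots$ precisely when $s<P$. The TN formula of \cite{JS} is the increasing function
\begin{equation}\label{TN}
\Lambda(N)=\frac{(n+p)^2}{4}-\kappa(N)^2,\qquad \kappa(N)=\sqrt{N^2+Z}-N,
\end{equation}
and the approximation proposed there is $\lambda_k\approx\Lambda(s+1+k)$. We define the {\em quantum defect} $\delta_k$, with the sign opposite to that used in atomic physics, by
\begin{equation}\label{defect}
\lambda_k=\Lambda(N_k),\qquad N_k=N^0_k+\delta_k,\qquad N^0_k=s+1+k+l .
\end{equation}

In Sect.~3 we derive an exact equation for $N_k$. In Sect.~4 we deduce the following three statements, which make up our main theorem.

{\bf (A) Monotonicity.} {\em In every sector with $s<P$, the sequence $\delta_0,\delta_1,\ldots$ decreases strictly to a limit $\delta_\infty>0$.}

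{\bf (B) Uniform bounds.} {\em In every such sector, with $\tau=(2l+1)/(2j+1)$,}
\begin{equation}\label{B1}
\frac12(P-s)\tau^2\le\frac{Z\tau^2}{2P}<\delta_\infty<\delta_0<(P-s)\min\{1,\,25\tau^2\}.
\end{equation}
{\em If $s\ge 2P/3$, as in all the examples of \cite{JS}, then also}
\begin{equation}\label{B2}
\delta_0<(3l^2+3l+1)\frac{P-s}{2P^2}.
\end{equation}

{\bf (C) Large flux.} {\em For fixed $l$, the defect has an asymptotic expansion to all orders in $1/P$, uniformly in $n$ and $k$. In particular}
\begin{equation}\label{C}
\delta_k=(3l^2+3l+1)\,\frac{Z+\kappa(N^0_k)^2}{4P^3}\left(1+O(P^{-1})\right),
\end{equation}
{\em and the ratio of the two sides of \eqref{B2} tends to one as $P\to\infty$.}

Thus the TN formula is always a strict lower bound, and the loss of accuracy seen in \cite{JS} for $j>|p|/2$ is mostly due to the missing integer $l$ in \eqref{defect}. Once it is included, the error is less than $50(2l+1)^2/p^2$ times the TN binding energy, for every bound state. Sect.~5 contains our conclusions, and the Appendix evaluates the first two coefficients of the expansion.

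\section{The gauged Laplace operator on the Euclidean Schwarzschild space}

\subsection{Separation of variables}

With the conventions of \cite{JS}, the metric and the gauge potential in the northern patch are
\begin{equation}
ds^2=r^2(d\theta^2+\sin^2\theta\, d\phi^2)+\frac{dr^2}{V}+4V d\chi^2,\qquad
\mathcal A=\frac{ip}{2}(\cos\theta-1)d\phi+ipV d\chi ,
\end{equation}
where $V=1-1/r$, $r\ge1$, and $\chi$ has period $2\pi$. For a bolt of radius $L$, all eigenvalues are to be divided by $L^2$. On the product of $R(r)e^{in\chi}$ with one of the $2j+1$ monopole harmonics of spin $j$, the positive gauged Laplace operator acts as
\begin{equation}
R\mapsto-\frac1{r^2}(r^2VR')'+\left(\frac{(n+pV)^2}{4V}+\frac{\mu}{r^2}\right)R ,
\end{equation}
with the angular eigenvalue
\begin{equation}\label{mu}
\mu=j(j+1)-P^2=(2l+1)P+l(l+1).
\end{equation}
Put $\rho=r-1$ and write the eigenvalue as $\lambda=(n+p)^2/4-\kappa^2$, so that $\kappa^2$ is the binding energy. Since $(n+pV)^2/(4V)=(n+p)^2/4+s^2/\rho-P^2/r$, the eigenvalue equation is
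\begin{equation}\label{rad}
-(r\rho R')'+\left(\kappa^2r^2-P^2r+\frac{s^2r^2}{\rho}+\mu\right)R=0,\qquad R\in L^2((1,\infty),r^2dr).
\end{equation}
The associated quadratic form is
\begin{equation}\label{form}
q_\kappa[R]=\int_1^\infty\left(r\rho|R'|^2+\Big(\kappa^2r^2-P^2r+\frac{s^2r^2}{\rho}+\mu\Big)|R|^2\right)dr .
\end{equation}
The bolt has codimension two, so a logarithmic cut-off shows that $C_0^\infty(1,\infty)$ is a form core. The radial operator is therefore the Friedrichs extension, and we use this definition for all real $\mu\ge0$. The Frobenius exponents at $r=1$ are $\pm s$, and solutions behaving like $\rho^{-s}$, or $\ln\rho$ if $s=0$, are not in the form domain. Hence eigenvalues are simple, and an eigenfunction is $\rho^s$ times a function analytic at $r=1$.

\subsection{A first comparison with the Taub-NUT spectrum}

The existence of infinitely many bound states is known from \cite{BSS2}. We give a short argument, because we need the estimate which comes with it. For $\kappa>0$ define $N$ by
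\begin{equation}\label{N}
Z-\kappa^2=2\kappa N .
\end{equation}
For $Z>0$ this inverts the function $\kappa(N)$ in \eqref{TN}. Substituting $R=v/\sqrt r$ and integrating by parts, we find
\begin{equation}
q_\kappa=\int_0^\infty\left(\rho|v'|^2+\Big(\frac{s^2}{\rho}+\kappa^2\rho-2\kappa N+\frac{\mu+\frac14}{r}+\frac1{4r^2}\Big)|v|^2\right)d\rho .
\end{equation}
The sum of the last two terms in the potential lies between $0$ and $(\mu+\frac14)/\rho$, because $1/\rho-1/r>1/r^2$. Now the Laguerre operator $-\partial_\rho\rho\,\partial_\rho+\sigma^2/\rho+\kappa^2\rho$ on $L^2(d\rho)$, with $\sigma\geq 0$, has the spectrum $2\kappa(\sigma+k+\frac12)$, $k=0,1,\ldots$. It is the operator which governs the TN problem.

By the min-max principle, the number of eigenvalues with binding energy greater than $\kappa^2$ is the maximal dimension of a subspace of $C_0^\infty$ on which $q_\kappa$ is negative. For $s<P$ it follows that the spectrum below the threshold $(n+p)^2/4$ is an infinite sequence of eigenvalues, with $\kappa_0>\kappa_1>\ldots\to0$ and
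\begin{equation}\label{crude}
s\le N_k-k-\tfrac12\le\sqrt{s^2+\mu+\tfrac14}.
\end{equation}
In particular $N_k>0$, so that $\kappa_k^2<Z$. Each $\kappa_k$ is continuous in $\mu$, since $1/r^2$ is bounded.

There are no other eigenvalues. For $s\ge P$ the form $q_0$ is strictly positive, which excludes $\kappa^2\ge0$. In the remaining cases we use the standard asymptotics at the irregular singular point $r=\infty$ \cite[Ch.~7]{Olver}. For $\kappa^2<0$ a basis of solutions behaves like $r^{-1}e^{\pm i(|\kappa|r+\gamma\ln r)}$ with $\gamma$ real, and for $\kappa=0$, $Z>0$ like $r^{-3/4}e^{\pm2i\sqrt{Zr}}$. No non-zero combination of these is square-integrable with weight $r^2$.

\section{The radial equation behind the bolt}

\subsection{A phase function}

For $r<1$ we write equation \eqref{rad} as
\begin{equation}\label{int}
(DF')'=UF,\qquad D=r(1-r),
\end{equation}
where the potential has the two equivalent forms
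\begin{align}
U&=\frac{P^2r}{1-r}-\mu-r^2\left(\frac{Z}{1-r}+\kappa^2\right)\label{U1}\\
&=P^2r-\kappa^2r^2-\mu+\frac{s^2r^2}{1-r}.\label{U2}
\end{align}
If we drop the last term of \eqref{U1} and put $r=\sin^2\frac\theta2$, then \eqref{int} is the equation for a $\phi$-independent monopole harmonic of charge $p$ and eigenvalue $\mu$. The dropped term is non-positive on the whole of $(-\infty,1)$. To exploit this we attach a phase $\nu$ to equation \eqref{int}, for all real parameters in the range
\begin{equation}\label{range}
P>0,\qquad 0\le s\le P,\qquad 0\le\kappa\le P,\qquad \mu\ge0 .
\end{equation}

Let $F=(1-r)^s(1+O(1-r))$ be the Frobenius solution at $r=1$. Both exponents at $r=0$ vanish, so there is a basis $u$, $\tilde u=-u\ln r+w$, where $u$ and $w$ are analytic at $0$, $u(0)=1$ and $w(0)=0$. The Wronskian gives $(\tilde u/u)'=-1/(Du^2)$. On $(0,1)$ we expand
\begin{equation}
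F=A\tilde u+Bu .
\end{equation}
These solutions, and the real numbers $A$ and $B$, depend continuously on the parameters. Let $m$ be the number of zeros of $F$ in $(0,1)$, which is finite.

For $r<0$ we have $U<0$ by \eqref{U1}, and $u$ satisfies the Volterra equation
\begin{equation}\label{volterra}
u(r)=1+\int_r^0\frac{dx}{x(x-1)}\int_x^0|U(x')|\,u(x')\,dx' .
\end{equation}
Its kernel is positive. Hence $u\ge1$ on the negative axis, and $u$ increases when $U$ is lowered. The integral
\begin{equation}\label{alpha}
\alpha=\int_{-\infty}^0\frac{u(r)^{-2}-1}{r(r-1)}\,dr
\end{equation}
therefore converges and decreases when $U$ is lowered. It is continuous in the parameters by dominated convergence. We define $\nu=\nu(P,s,\kappa,\mu)$ by
\begin{equation}\label{nu}
\nu=m\ \text{ if }A=0,\qquad\quad
\pi\cot\pi\nu=\alpha-\frac BA,\quad m-1<\nu<m,\ \text{ if }A\ne0 .
\end{equation}

To see the meaning of $\nu$, continue $F$ through the upper half plane to the negative axis. There the function $\tilde u/u+i\pi-\ln(1-1/r)$ vanishes as $r\to0$, and its derivative is the integrand in \eqref{alpha}. So $F/u$ tends to $C=B-(\alpha+i\pi)A$ as $r\to-\infty$. For $A\neq0$ this equals $-\pi Ae^{i\pi\nu}/\sin\pi\nu$, and for $A=0$ it is real. In both cases $C\ne0$, and
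\begin{equation}\label{phase}
\lim_{r\to-\infty}\arg F(r+i0)\equiv\pi\nu\pmod\pi .
\end{equation}

Next we check that $\nu$ is continuous on \eqref{range}. Fix parameters, with zero number $m_0$, and choose $r_0$ such that $u$ and $F$ have no zeros in $(0,r_0]$. The zeros in $(r_0,1)$ are simple, so nearby parameters have $m_0$ zeros there. On $(0,r_0]$ we have $F/u=B+A\tilde u/u$, and $\tilde u/u$ decreases from $+\infty$. If $A\ne0$, no new zero appears, and continuity is clear. If $A=0$, nearby parameters have one further zero exactly when $A/B<0$. By \eqref{nu}, $\nu$ then tends to $m_0$ from above as $B/A\to-\infty$, and from below as $B/A\to+\infty$.

Finally let $\mu=0$. Then $U>0$ on $(0,1)$ by \eqref{U2}. Since $DF'$ vanishes at $r=1$ and is increasing wherever $F>0$, the function $F$ is positive and decreasing on $(0,1)$, and $A=-\lim_{r\to0}DF'>0$. Thus
\begin{equation}\label{muzero}
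-1<\nu(P,s,\kappa,0)<0 .
\end{equation}

\subsection{Comparison of phases}

Consider two sets of parameters in \eqref{range} whose potentials satisfy $U_1\ge U_2$ on $(-\infty,1)$ and are not identical. Being rational, they agree at only finitely many points. We already know that $\alpha_2\le\alpha_1$. The function $\mathcal W=D(F_1'F_2-F_1F_2')$ satisfies
\begin{equation}\label{wronski}
\mathcal W'=(U_1-U_2)F_1F_2,\qquad \mathcal W(1)=0,\qquad \mathcal W(0)=A_2B_1-A_1B_2 ,
\end{equation}
where the end values are limits. Sturm's argument gives a zero of $F_2$ between any two consecutive zeros of $F_1$, and another between the largest zero of $F_1$ and $1$. So $m_2\ge m_1$. If $m_2>m_1$, then $\nu_2>m_2-1\ge m_1\ge\nu_1$.

Suppose that $m_1=m_2=m$. Let $r_*$ be the smallest zero of $F_1$ in $(0,1)$, or $r_*=1$ if $m=0$. All zeros of $F_2$ lie to the right of $r_*$, so both functions have the sign $(-1)^m$ on $(0,r_*)$. It follows that $\mathcal W(r_*)\le0$, and then from \eqref{wronski} that
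\begin{equation}
A_2B_1<A_1B_2 .
\end{equation}
The sign of $F_i$ near $0$ shows that $(-1)^mA_i\ge0$, and that $(-1)^mB_i>0$ if $A_i=0$. So $A_1=0$ is impossible, and $\nu_1<m$. If $A_2=0$ then $\nu_2=m$. Otherwise $B_1/A_1<B_2/A_2$, so that $\cot\pi\nu_2<\cot\pi\nu_1$. In all cases we have shown that
\begin{equation}\label{comparison}
U_1\ge U_2\ \text{ on }(-\infty,1),\quad U_1\not\equiv U_2\qquad\Longrightarrow\qquad\nu_1<\nu_2 .
\end{equation}

The phase can be computed when $s=P$ and $\kappa=0$. Put $\nu_*=\sqrt{P^2+\mu+\frac14}-P-\frac12$. Equation \eqref{int} is then hypergeometric, and
\begin{equation}
F=(1-r)^P\,{}_2F_1(-\nu_*,\nu_*+2P+1;2P+1;1-r).
\end{equation}
As $r\to\infty$ in the closed upper half plane, the hypergeometric factor is asymptotic to $r^{\nu_*}$ times the positive constant $\Gamma(2P+1)\Gamma(2\nu_*+2P+1)/\Gamma(\nu_*+2P+1)^2$. By \eqref{phase}, $\nu_*-\nu$ is an integer. It is continuous in $\mu$. At $\mu=0$ it vanishes, because both numbers then lie in $(-1,0)$. Hence
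\begin{equation}\label{model}
\nu(P,P,0,\mu)=\sqrt{P^2+\mu+\tfrac14}-P-\tfrac12 .
\end{equation}
For the angular eigenvalue \eqref{mu} this is exactly $l$.

\subsection{An exact quantisation condition}

Now let $s<P$ and $\mu\geq0$, and let $R$ be the $k$-th eigenfunction of \eqref{rad}. Write $R=\rho^se^{-\kappa_k\rho}y(r)$. The function $y$ is analytic at $r=1$, and we normalise it by $y(1)=1$. It is real for $r>0$ and extends analytically to the plane cut along the negative axis. The solution $F$ for $\kappa=\kappa_k$ is
\begin{equation}
F=(1-r)^se^{-\kappa_k(r-1)}y(r).
\end{equation}
Being square-integrable, $R$ is the recessive solution at $+\infty$, and is asymptotic to a real multiple of $e^{-\kappa_kr}r^{N_k-1}$. At an irregular singular point of rank one, this asymptotic form remains valid in every closed subsector of $|\arg r|<3\pi/2$ \cite[Ch.~7, \S2]{Olver}. Thus $y$ is asymptotic to a non-zero real multiple of $r^{N_k-s-1}$ for $0\le\arg r\le\pi$. Taking $\arg r=\pi$ and using \eqref{phase}, we see that
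\begin{equation}
(N_k-s-1-k)-\nu(P,s,\kappa_k,\mu)
\end{equation}
is an integer. It is continuous in $\mu$, and so constant. At $\mu=0$ the bracket lies in $[-\frac12,0]$ by \eqref{crude}, and then \eqref{muzero} forces the integer to be zero. We arrive at the exact condition
\begin{equation}\label{exact}
N_k=s+1+k+\nu(P,s,\kappa_k,\mu).
\end{equation}

\section{The quantum defect and its bounds}

From now on $s<P$, and $\mu$ has the value \eqref{mu}. We abbreviate
\begin{equation}
t=2l+1,\qquad c=3l^2+3l+1=\frac{3t^2+1}{4},\qquad \eta=1-\frac sP,\qquad \tau=\frac{t}{2P+t}.
\end{equation}

\subsection{Monotonicity and the lower bound}

Condition \eqref{exact} says that $\delta_k=\nu(P,s,\kappa_k,\mu)-l$. The label $k$ enters only through $\kappa_k$, which decreases strictly to zero. Decreasing $\kappa$ raises the potential \eqref{U1}. By \eqref{comparison} and the continuity of $\nu$,
\begin{equation}
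\delta_0>\delta_1>\ldots\ \longrightarrow\ \delta_\infty=\nu(P,s,0,\mu)-l .
\end{equation}

To estimate the limit we compare with a solvable potential which touches $U$ at $r=\tau$. For $\kappa=0$ one has the identity
\begin{equation}
U+\frac{Z(r-\tau)^2}{1-r}=\frac{P_1^2\,r}{1-r}-\mu_1,\qquad P_1^2=P^2-Z\tau(2-\tau),\quad \mu_1=\mu-Z\tau^2 .
\end{equation}
The parameters $(P_1,P_1,0,\mu_1)$ lie in \eqref{range}, since $P_1^2=s^2+Z(1-\tau)^2>0$ and $Z\tau^2\le P^2\tau\le Pt/2\le\mu$. Put $J=j+\frac12$, so that $P=(1-\tau)J$, and define
\begin{equation}
f(z)=\sqrt{J^2-2z\tau}-\sqrt{P^2-z\tau(2-\tau)},\qquad 0\le z\le Z .
\end{equation}
Then $f(0)=l+\frac12$, and \eqref{comparison} and \eqref{model} give $\delta_\infty>f(Z)-f(0)$. Write the first square root as $J\omega$, with $0<\omega\le1$. Since $2-\tau\ge2(1-\tau)^2$, the second is at most $P\omega$. Therefore
\begin{equation}
f'(z)\ge\frac\tau\omega\left(\frac{2-\tau}{2P}-\frac1J\right)=\frac{\tau^2}{2P\omega}\ge\frac{\tau^2}{2P}.
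\end{equation}
So $\delta_\infty>Z\tau^2/(2P)$. As $Z\ge P(P-s)$, this proves (A) and the lower bounds in \eqref{B1}.

\subsection{Upper bounds}

By monotonicity, a variational estimate for the ground state bounds the defects of all excited states as well. In this subsection we write $\delta=\delta_0$, $\kappa=\kappa_0$ and $\nu=l+\delta>0$. Relation \eqref{N}, with $N_0=s+1+\nu$, reads $P^2=(s+\kappa)^2+2\kappa(\nu+1)$. In particular $s+\kappa<P$, and
\begin{equation}\label{kappabound}
\frac{\kappa}{s+\kappa}\le\eta,\qquad 0<P-s-\kappa=\frac{2\kappa(\nu+1)}{P+s+\kappa}<(\nu+1)\eta .
\end{equation}

Take the trial function $R=\rho^sr^\nu e^{-\kappa\rho}$. On it, the left-hand side of \eqref{rad} equals
\begin{equation}
\left(\mu-\nu(\nu+1)-(2\nu+1)(s+\kappa)+\frac{\nu^2}{r}\right)R .
\end{equation}
Since $\kappa^2$ is the largest binding energy, $q_\kappa[R]\ge0$. Denoting averages with respect to $R^2dr$ by angular brackets, we obtain
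\begin{equation}\label{ritz}
\nu(\nu+1)+(2\nu+1)(s+\kappa)\le\mu+\nu^2\langle1/r\rangle .
\end{equation}
For $s>0$ the identity $\int(R^2)'dr=0$ gives $s\langle1/\rho\rangle+\nu\langle1/r\rangle=\kappa$, so $\langle1/\rho\rangle\le\kappa/s$. As $1/r$ is an increasing concave function of $1/\rho$, Jensen's inequality yields $\langle1/r\rangle\le\kappa/(s+\kappa)\le\eta$. For $s=0$ the bound $\langle1/r\rangle\le\eta=1$ is trivial. With \eqref{kappabound}, inequality \eqref{ritz} becomes
\begin{equation}
\nu(\nu+1)+(2\nu+1)P-\mu<\eta\,(3\nu^2+3\nu+1).
\end{equation}
Inserting \eqref{mu} and $\nu=l+\delta$, we find
\begin{equation}\label{quadratic}
2P\delta<\eta c+(3\eta-1)\,\delta(t+\delta).
\end{equation}
For $\eta\le\frac13$ the last term can be dropped, which proves \eqref{B2}.

For general $\eta$, we square the upper bound in \eqref{crude} with $k=0$. This gives
\begin{equation}\label{second}
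\delta(t+\delta)+2s\delta\le t(P-s).
\end{equation}
Hence $\delta<P-s$, which settles \eqref{B1} when $\tau\ge\frac15$. Let $\tau<\frac15$, so that $t/(2P)<\frac54\tau<\frac14$. Since $c\le t^2$ and $3\eta-1\le2\eta$, we have from \eqref{quadratic}
\begin{equation}\label{third}
2P\delta<\eta\left(t^2+2\delta(t+\delta)\right).
\end{equation}
By \eqref{second} the right-hand side is at most $t^2+2tP$, so $\delta<\frac54t$. Using this in \eqref{third},
\begin{equation}
\delta<\frac{53}{8}\,\frac{\eta t^2}{2P}=\frac{53}{4}(P-s)\left(\frac t{2P}\right)^2<25(P-s)\tau^2 .
\end{equation}
This completes the proof of (B).

To translate the result into energies, note that $\Lambda'(N)=2\kappa(N)^2/\sqrt{N^2+Z}$ is decreasing, and that $(N_k^0)^2+Z>P^2$. Every eigenvalue therefore satisfies
\begin{equation}
0<\frac{\lambda_k-\Lambda(N_k^0)}{\kappa(N_k^0)^2}<\frac{2\delta_k}{\sqrt{(N_k^0)^2+Z}}<50\,\eta\tau^2<\frac{50(2l+1)^2}{p^2}.
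\end{equation}
In a fixed sector we also obtain the exact rate of convergence,
\begin{equation}
\lambda_k-\Lambda(N_k^0)\sim\frac{\delta_\infty Z^2}{2k^3}\qquad\text{as }k\to\infty .
\end{equation}

\subsection{The limit of large flux}

Fix $l$ and an integer $M\ge1$, and let $\epsilon=1/P$ be small. All constants in this subsection depend only on $l$ and $M$. We take $\kappa=\kappa_k$ in \eqref{int} and set
\begin{equation}
a=\frac{Z+\kappa^2}{P^2},\qquad b=\frac{\kappa^2}{P^2},\qquad S=\sqrt{1-ar+br^2},
\end{equation}
so that $0\le 2b\le a\le2$ and $U=P^2rS^2/(1-r)-\mu$. The function $g=-\epsilon F'/F$ satisfies
\begin{equation}\label{riccati}
g^2-\epsilon\frac{(Dg)'}{D}=\frac{S^2}{(1-r)^2}-\frac{\epsilon t+\epsilon^2l(l+1)}{D}.
\end{equation}
This equation has a unique formal solution $\sum_i\epsilon^ig_i$ with $g_0=S/(1-r)$. On the disk $|r|\le\frac15$ we have $|S^2-1|\le\frac{11}{25}$, which implies
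\begin{equation}\label{gzero}
|g_0|>\tfrac12,\qquad|\arg g_0|<\tfrac\pi6 .
\end{equation}
The $g_i$ are therefore meromorphic on this disk, with poles only at $0$. They are real on the real axis, and their Laurent coefficients are polynomials in $a$, $b$ and $l$. The residue of $g_0$ at $0$ vanishes, and $2g_0g_1=((Dg_0)'-t)/D$ shows that the residue of $g_1$ is $-l$.

Let $\hat g=\sum_{i\le M}\epsilon^ig_i$. On $\frac1{20}\le|r|\le\frac15$ the error $h=g-\hat g$ obeys
\begin{equation}\label{error}
\epsilon h'=\left(2\hat g+h-\epsilon D'/D\right)h+O(\epsilon^{M+1}).
\end{equation}
We use this to follow the phase of $F$ from the interval $(0,1)$ to $-\infty$, in three stages.

We start on the positive axis. The form \eqref{form} vanishes on the eigenfunction, so the concave function $P^2r-\kappa^2r^2-\mu$ is positive at some $r>1$. At $r=\frac1{10}$ it is at least $\frac9{100}P^2-\mu$, which is positive for large $P$. By \eqref{U2}, $U>0$ on $[\frac1{10},1)$, and hence $F>0$ and $F'<0$ there. Moreover $F_1=(1-r)^P$ solves \eqref{int} with the potential $U_1=P^2r/(1-r)-P\ge U$, so \eqref{wronski} gives $F'/F\ge F_1'/F_1$. Thus $0<g\le1/(1-r)$ on this interval. In particular $h(\frac15)$ is bounded, and on $[\frac1{10},\frac15]$ the coefficient $g+\hat g-\epsilon D'/D$ in \eqref{error} exceeds $\frac14$. Integrating to the left,
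\begin{equation}
h(\tfrac1{10})=O(e^{-P/40})+O(\epsilon^{M+1})=O(\epsilon^{M+1}).
\end{equation}

Next we follow the path $\Gamma$ made of the segments from $\frac1{10}$ to $\frac i{10}$ and from $\frac i{10}$ to $-\frac1{10}$. Let a dot denote the derivative with respect to arc length, so that $\dot r=e^{\pm3\pi i/4}$. By \eqref{gzero}, $\operatorname{Re}(2g_0\dot r)<-\cos\frac{5\pi}{12}<-\frac14$. As long as $|h|\le\frac1{16}$, equation \eqref{error} shows that the rate of change of $\epsilon|h|$ is at most $-\frac18|h|+O(\epsilon^{M+1})$. So $h=O(\epsilon^{M+1})$ along all of $\Gamma$, and $F$ has no zero on it. The path $\Gamma$ and its mirror image together encircle the origin, and $\hat g$ is real on the real axis. The change of $\arg F$ along $\Gamma$ is therefore
\begin{equation}\label{change}
-P\operatorname{Im}\int_\Gamma g\,dr=-\pi P\Res_{r=0}\hat g+O(\epsilon^M).
\end{equation}

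Finally consider $r\le-\frac1{10}$, where $D<0$ and $U<0$. Here $(|D|(|F|^2)')'>0$, and $(|F|^2)'=-2P|F|^2\operatorname{Re}g$ is negative at $-\frac1{10}$. So $|F|$ grows as $r$ decreases. The quantity $D|F|^2(\arg F)'$ is constant, and $\operatorname{Im}g=\operatorname{Im}h=O(\epsilon^{M+1})$ at $-\frac1{10}$. Hence $(\arg F)'=O(\epsilon^M)/|D|$, and the remaining change of phase is $O(\epsilon^M)$.

Combining this with \eqref{phase} and \eqref{change}, we find
\begin{equation}\label{expansion}
\delta_k=\sum_{i=1}^{M-1}\frac{d_i}{P^i}+O(P^{-M}),\qquad d_i=-\Res_{r=0}g_{i+1},
\end{equation}
at first only modulo integers. But $\delta_k=O(\epsilon)$ by \eqref{B1}, so \eqref{expansion} holds as it stands, uniformly in $n$ and $k$. With the residues computed in the Appendix,
\begin{equation}\label{twoterm}
\delta_k=\frac{ca}{4P}+\frac{(7t^3+5t)(5a^2-4a)-4(5t^3+7t)\,b}{128P^2}+O(P^{-3}).
\end{equation}
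Since $|\kappa'(N)|\le1$ and $\delta_k=O(\epsilon)$, replacing $\kappa_k$ by $\kappa(N_k^0)$ changes $a$ and $b$ by $O(\epsilon^2)$. Formula \eqref{twoterm} thus remains valid after this replacement, which makes it fully explicit.

The second term of \eqref{twoterm} is $O(a\epsilon^2)$. So is the remainder, because $P-s\ge\frac12$ implies $a\ge\epsilon/2$. This proves \eqref{C}. For $k=0$, \eqref{kappabound} gives $\kappa_0=(P-s)(1+O(\epsilon))$, so that $a=2\eta(1+O(\epsilon))$. Hence \eqref{B2} is asymptotically an equality, and the proof of (C) is complete.

\subsection{Comparison with the published eigenvalues}

Table~\ref{tab} lists the five sectors considered in \cite{JS}. Its last column is obtained by inserting the ground state energies printed there into \eqref{defect}. The other entries are evaluations of our formulae, with the bounds rounded outwards. As one would expect, the two-term formula is best when $t/P$ is small.

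\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$(p,n,j)$ & $Z\tau^2/(2P)$ & bound \eqref{B2} & \eqref{twoterm} for $k=0$ & $\delta_0$ from \cite{JS}\\ \hline
$(6,-4,3)$ & 0.017 & 0.056 & 0.043 & 0.041\\ \hline
$(10,-8,5)$ & 0.0074 & 0.020 & 0.016 & 0.016\\ \hline
$(16,-14,8)$ & 0.0032 & 0.0079 & 0.0066 & 0.007\\ \hline
$(10,-8,6)$ & 0.047 & 0.14 & 0.078 & 0.083\\ \hline
$(10,-8,7)$ & 0.10 & 0.38 & 0.12 & 0.17\\ \hline
\end{tabular}
\caption{Lower and upper bounds, valid for all $\delta_k$ in the sector, and values of $\delta_0$.}
\label{tab}
\end{table}

For $(p,n,j)=(10,-8,5)$ the bounds prove that the eleventh eigenvalue lies between $0.91184$ and $0.91199$; the value reported in \cite{JS} is $0.9119$. For $j=7$ they place it between $0.9317$ and $0.9340$. The reported value is $0.9323$, whereas the unshifted TN formula gives $0.9118$.

\section{Conclusion}

The accuracy of the TN approximation can be traced to the region behind the bolt. The ES eigenvalues differ from the TN eigenvalues by the phase $\nu$ in the principal quantum number, and this phase belongs to a perturbed monopole harmonic equation. Because the gauge field is anti-self-dual, the charge in that equation, which comes from the flux through the fibre, equals the charge of the monopole on the two-sphere. The unperturbed phase is therefore the integer $l$. The perturbation has a fixed sign and grows with the binding energy, so the defect is positive and monotone. It vanishes to second order at $r=0$, where the phase accumulates for large flux, so the defect is then small.

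We have not tried to optimise the constants $\frac12$ and $25$ in \eqref{B1}, and we leave two questions open. The first is whether the non-zero spectrum of the gauged Dirac operator on the ES space obeys a similar law. The second concerns the Taub-bolt family of \cite{BSS2}. Our phase function uses the equality of the two exponents at the inner singular point, and a substitute would be needed when they differ.

\appendix
\section{The first two coefficients of the expansion}

Put $G=Dg$, $x=\epsilon\mu=t+\epsilon(t^2-1)/4$ and $W=r^2S^2-\epsilon xD$. Equation \eqref{riccati} becomes $G^2-\epsilon DG'=W$. Let $G_\pm$ be its formal solutions with leading terms $\pm rS$, and let $Q=(G_+-G_-)/2$. Subtracting the two equations gives $G_+=Q+\epsilon DQ'/(2Q)$, and $Q'/Q$ has residue $1$ at the origin. Iterating the equation for $G_\pm$ gives the usual WKB series
\begin{equation}
Q=W^{1/2}+\epsilon^2\left(\frac{D(DW')'}{8W^{3/2}}-\frac{5(DW')^2}{32W^{5/2}}\right)+O(\epsilon^4).
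\end{equation}
After an integration by parts, the formal series for $\nu=l+\delta_k$ therefore satisfies
\begin{equation}\label{residues}
\nu+\frac12=-\Res_{r=0}\frac{W^{1/2}}{\epsilon D}-\epsilon\Res_{r=0}\frac{(DW')'}{48W^{3/2}}+O(\epsilon^3),
\end{equation}
where powers of $W$ are expanded in $\epsilon$ before the residue is taken. We need the expansions
\begin{align}
S^{-3}&=1+\tfrac32ar+\left(\tfrac{15}8a^2-\tfrac32b\right)r^2+\ldots,\nonumber\\
S^{-5}&=1+\tfrac52ar+\left(\tfrac{35}8a^2-\tfrac52b\right)r^2+\ldots,\\
\left(D(r^2S^2)'\right)'&=4r-(9a+6)r^2+(12a+16b)r^3+\ldots,\nonumber
\end{align}
together with $(DD')'=1-6r+6r^2$. The two terms in \eqref{residues} then come out as
\begin{equation}
\frac x2+\frac{\epsilon x^2(3a-2)}{16}+\frac{\epsilon^2x^3(35a^2-40a+8-20b)}{128}+O(\epsilon^3)
\end{equation}
and
\begin{equation}
\frac{\epsilon(a+2)}{16}+\frac{\epsilon^2x(25a^2-8a-8-28b)}{128}+O(\epsilon^3).
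\end{equation}
Adding them and inserting the value of $x$, we obtain
\begin{equation}
d_1=\frac{(3t^2+1)a}{16},\qquad d_2=\frac{(7t^3+5t)(5a^2-4a)}{128}-\frac{(5t^3+7t)\,b}{32}.
\end{equation}
Both vanish for $a=b=0$, as \eqref{model} requires.

\begin{thebibliography}{99}

\bibitem{Pope} C.~N.~Pope, Axial-vector anomalies and the index theorem in charged Schwarzschild and Taub-NUT spaces, Nucl.~Phys.~B141 (1978) 432--444.

\bibitem{EH} G.~Etesi and T.~Hausel, Geometric interpretation of Schwarzschild instantons, J.~Geom.~Phys. 37 (2001) 126--136.

\bibitem{JS2} R.~Jante and B.~J.~Schroers, Taub-NUT dynamics with a magnetic field, J.~Geom.~Phys. 104 (2016) 305--328.

\bibitem{JS} R.~Jante and B.~J.~Schroers, Spectral properties of Schwarzschild instantons, arXiv:1604.06080.

\bibitem{BSS2} L.~Boulton, B.~J.~Schroers and K.~Smedley-Williams, Spectral geometry of nuts and bolts, J.~Phys.~A 55 (2022) 235202, arXiv:2112.11411.

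\bibitem{BSS1} L.~Boulton, B.~J.~Schroers and K.~Smedley-Williams, Quantum bound states in Yang-Mills-Higgs theory, arXiv:1708.08363.

\bibitem{BIPT} G.~Bonelli, C.~Iossa, D.~Panea Lichtig and A.~Tanzini, Irregular Liouville correlators and connection formulae for Heun functions, Commun.~Math.~Phys. 397 (2023) 635--727.

\bibitem{MN} L.~Motl and A.~Neitzke, Asymptotic black hole quasinormal frequencies, Adv.~Theor.~Math.~Phys. 7 (2003) 307--330.

\bibitem{SL} S.~Yu.~Slavyanov and W.~Lay, Special functions: a unified theory based on singularities, Oxford University Press, 2000.

\bibitem{Hall} R.~L.~Hall, A geometrical theory of energy trajectories in quantum mechanics, J.~Math.~Phys. 24 (1983) 324--335.

\bibitem{Dunham} J.~L.~Dunham, The Wentzel-Brillouin-Kramers method of solving the wave equation, Phys.~Rev. 41 (1932) 713--720.

\bibitem{Olver} F.~W.~J.~Olver, Asymptotics and special functions, Academic Press, 1974.

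\end{thebibliography}
\end{document}
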